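\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\begin{document}

\title[Principal blocks for two primes]{Principal Blocks for two Primes\\ and Block Orthogonality}
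\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro, Rizo and Schaeffer Fry reduced their conjecture on the common height zero characters of two principal blocks to almost simple groups, and proved it when one of the primes is $2$. We give a short proof of both results, in which block orthogonality and a parity argument replace the explicit construction of characters.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $p\ne q$ be primes. The principal blocks $B_p(G)$ and $B_q(G)$ always share the trivial character, and they are expected to share more unless the Sylow subgroups for the two primes can be chosen to commute. In 2020, Y.~Liu, W.~Willems, H.~Xiong and J.~Zhang \cite{LWXZ} conjectured exactly this, and settled the case where one prime is $2$.

In 2022, G.~Navarro, N.~Rizo and A.~A.~Schaeffer Fry \cite{NRS} proposed that only the characters of height zero matter. Write $\Irr_{p'}(B_p(G))$ for the set of irreducible characters of $p'$-degree in $B_p(G)$, and put
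\[
\cX(G)=\Irr_{p'}(B_p(G))\cap\Irr_{q'}(B_q(G)).
\]

\begin{conjA}[\cite{NRS}]
If $\cX(G)=\{1_G\}$, then $[P,Q]=1$ for some $P\in\Syl_p(G)$ and $Q\in\Syl_q(G)$. Equivalently, $G$ has a nilpotent Hall $\{p,q\}$-subgroup.
\end{conjA}

Our purpose is to give a simpler proof of their main result, \cite[Theorem D]{NRS}.

\begin{thmB}[Navarro--Rizo--Schaeffer Fry]\leavevmode
\begin{enumerate}[\rm(a)]
\item If every almost simple group satisfies Conjecture A, then so does every finite group.
\item Every finite group satisfies Conjecture A when $2\in\{p,q\}$.
\end{enumerate}
\end{thmB}

Most of the proof in \cite{NRS} consists in exhibiting a character of each simple group, by a case distinction on partitions and symbols, and then finding one extension of it that lies in both principal blocks. A.~Bartelt \cite{Bar} reworked these constructions, and extended them to odd primes, for alternating groups and for types $A$, $B$ and $C$. E.~Giannelli, J.~M.~Mart\'inez and C.~Vallejo \cite{GMV} treat alternating groups with another explicit list of partitions, and rely on \cite{NRS} in non-defining characteristic.

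We work instead with a combination of characters in which $1_G$ has coefficient $1$, and show by a congruence that some other constituent must be suitable. This happens in two ways. The first is Lemma \ref{key}, a consequence of block orthogonality which supplies both block conditions and one degree condition, directly in the almost simple group. It deals with alternating groups and with defining characteristic. The second is that a certain Lusztig induced character has even degree, and so has a nontrivial real constituent of odd degree. It deals with the classical and exceptional groups in non-defining characteristic together. No unipotent degree is computed. The only data we look up for individual groups are in the Atlas, for the sporadic groups and the Tits group.

Lemma \ref{key} rests on summing characters over the $q$-regular elements. This classical device was applied to intersections of principal blocks by G.~R.~Robinson \cite{Rob}. As the lemma holds for any two primes, it also yields the conjecture of \cite{LWXZ}, which is listed in \cite{Bar} as open for odd primes.

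\begin{corC}
If $\Irr(B_p(G))\cap\Irr(B_q(G))=\{1_G\}$, then $G$ has a nilpotent Hall $\{p,q\}$-subgroup.
\end{corC}

Part (a) of Theorem B is proved in Section \ref{sec:red}, and part (b) and Corollary C in Section \ref{sec:simple}. No result of \cite{NRS} is assumed. Like that paper, we use the Classification of Finite Simple Groups, Deligne--Lusztig theory, and theorems of Alperin--Dade, Malle--Navarro and Gross. We no longer need the Revin--Vdovin theorem on Hall subgroups, Glauberman's theorem on automorphisms centralizing a Sylow $2$-subgroup, or any result on the extendibility, rationality or $2$-blocks of unipotent or semisimple characters.

\section{Reducing Conjecture A}\label{sec:red}

Throughout, $\pi=\{p,q\}$ and $\bR$ is the ring of algebraic integers. Congruences are taken in $\bR$. We first record what we need about blocks.

\begin{lem}\label{blocks}
Let $N\nor G$.
\begin{enumerate}[\rm(a)]
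\item We have $\Irr(B_p(G/N))\subseteq\Irr(B_p(G))\cap\Irr(G/N)$, with equality if $N$ is central. Also, $B_p(G)$ covers only the block $B_p(N)$ of $N$.
\item Let $P_1\in\Syl_p(N)$ and $H=N\cent G{P_1}$. Then $H\nor G$, and every irreducible character of $G$ lying over a character of $B_p(H)$ belongs to $B_p(G)$.
\item If the $p$-parts of $x,g\in G$ are not conjugate, then
\[
\sum_{\chi\in\Irr(B_p(G))}\overline{\chi(x)}\chi(g)=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (a) see \cite[Chapter 9]{Na}, and (c) is block orthogonality \cite[Corollary 5.11]{Na}. In (b), $H$ is normal by the Frattini argument, and it contains the centralizer in $G$ of one of its Sylow $p$-subgroups. Hence $B_p(G)$ is the only block covering $B_p(H)$, by \cite[Lemma 3.1]{NT} and the Third Main Theorem.
\end{proof}

\begin{thm}[Alperin \cite{Al}, Dade \cite{Da77}]\label{AD}
Let $N\nor G$ have $p'$-index, and suppose that $G=N\cent GP$ for some $P\in\Syl_p(G)$. Then restriction is a bijection $\Irr(B_p(G))\to\Irr(B_p(N))$.
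\end{thm}

\begin{thm}[{Malle--Navarro \cite[Theorem 4.1]{MN}}]\label{MN}
If $G$ has a nilpotent Hall $\pi$-subgroup, then all characters in $\Irr(B_q(G))$ have $p'$-degree.
\end{thm}

The next lemma lets us treat all kinds of minimal normal subgroups at once.

\begin{lem}\label{hall}
Let $N\nor G$, $P_1\in\Syl_p(N)$ and $Q_1\in\Syl_q(N)$. Suppose that $q\nmid|G:\cent G{P_1}|$ and $p\nmid|G:\cent G{Q_1}|$. If $G/N$ has a nilpotent Hall $\pi$-subgroup, then so does $G$.
\end{lem}

\begin{proof}
Choose $Q\in\Syl_q(G)$ centralizing $P_1$. We may take $Q_1=Q\cap N$. Let $D=\norm GQ$ and $P\in\Syl_p(D)$. Then $DN/N$ is the normalizer of $QN/N$ in $G/N$, and the centralizer of $QN/N$ has $p'$-index in $G/N$. It follows that $p\nmid|G:DN|$ and that $[Q,P]\le Q\cap N=Q_1$. Since $P_1\le D$, the index $|DN:D|=|N:N\cap D|$ is also prime to $p$, so $P\in\Syl_p(G)$. Finally, $P$ normalizes $Q_1$, and $\norm G{Q_1}/\cent G{Q_1}$ is a $p'$-group. Hence $[Q,P,P]=1$, and $[Q,P]=1$ by coprime action.
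\end{proof}

Theorem B(a) is contained in the following result. Steps 1 and 3 adapt Step 4 in the proof of \cite[Theorem 2.7]{NRS}.

\begin{thm}\label{reduction}
Let $G$ be a counterexample of least order to Conjecture A for the primes $p$ and $q$. Then $G$ is almost simple, its socle $N$ has order divisible by $pq$, and $G=N\cent G{P_1}$ for $P_1\in\Syl_p(N)$.
\end{thm}

\begin{proof}
By Lemma \ref{blocks}(a) and minimality, every proper quotient of $G$ has a nilpotent Hall $\pi$-subgroup. Let $N$ be a minimal normal subgroup of $G$, let $P_1\in\Syl_p(N)$, and put $H=N\cent G{P_1}$. By Lemma \ref{blocks}(b), $\Irr(G/H)\subseteq\Irr(B_p(G))$.

\medskip
\textit{Step 1. The index $|G:H|$ is prime to $q$.}
\smallskip

Theorem \ref{MN}, applied to $G/H$, gives $\Irr_{q'}(B_q(G/H))\subseteq\cX(G)=\{1_G\}$. If $G/H$ had an element $y$ of order $q$, then block orthogonality would give
\[
0=\sum_{\chi\in\Irr(B_q(G/H))}\chi(1)\chi(y)\equiv1\pmod q .
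\]

\textit{Step 2. No group with a normal subgroup isomorphic to $N$ has a nilpotent Hall $\pi$-subgroup.}
\smallskip

Otherwise $N$ has one. Then $|G:\cent G{P_1}|=|G:H|\,|N:\cent N{P_1}|$ is prime to $q$. The same holds with the primes interchanged, and Lemma \ref{hall} shows that $G$ is not a counterexample.

\medskip
\textit{Step 3. We have $H=G$.}
\smallskip

Let $Q\in\Syl_q(H)$ and $M=H\cent GQ$. By Lemma \ref{blocks}(b) and Step 1, the irreducible characters of $G/M$ lie in both principal blocks of $G$ and have $q'$-degree. So the nontrivial ones have degree divisible by $p$. The regular character of $G/M$ is then congruent to $1$ modulo $p$ everywhere, which forces $M=G$. By Theorem \ref{AD}, each $\theta\in\cX(H)$ extends to a character in $B_q(G)$, and this extension lies in $B_p(G)$ by Lemma \ref{blocks}(b). Hence $\cX(H)=\{1_H\}$. By Step 2, $H$ is a counterexample, so $H=G$.

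\medskip
By Step 2, $pq$ divides $|N|$, and $N$ is a direct product of isomorphic non-abelian simple groups. Each factor meets $P_1$ nontrivially, so it is normalized by $N\cent G{P_1}=G$. Thus $N$ is simple. It embeds as a normal subgroup of $G/\cent GN$, so this quotient is not proper, by Step 2 again. Hence $\cent GN=1$.
\end{proof}

\section{The Almost Simple Case}\label{sec:simple}

By Theorem \ref{reduction}, applied with $p$ odd and $q=2$, Theorem B(b) follows from the next statement.

\begin{thm}\label{almostsimple}
Let $A$ be almost simple with socle $S$, let $p$ be an odd prime dividing $|S|$, and let $P\in\Syl_p(S)$. If $A=S\cent AP$, then
\[
\Irr_{p'}(B_p(A))\cap\Irr_{2'}(B_2(A))\ne\{1_A\}.
\]
\end{thm}

We begin with two lemmas that hold for any finite group $G$ and any primes $p\ne q$. For a class function $f$ of $G$, let $\sigma_q(f)$ be the sum of $f(g)$ over all $q$-regular $g\in G$. The first lemma is well known.

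\begin{lem}\label{sigma}
Let $Q\in\Syl_q(G)$, write $\cent GQ=\zent Q\times K$, and let $\chi\in\Irr(G)$.
\begin{enumerate}[\rm(a)]
\item If $f\colon G\to\bR$ is a class function, then $\sigma_q(f)\equiv\sum_{g\in K}f(g)\pmod q$.
\item If $\sigma_q(\chi)\not\equiv0\pmod q$, then $\chi\in\Irr_{q'}(B_q(G))$.
\item If $q\nmid\chi(1)$ and $\chi(g)\equiv\chi(1)\pmod q$ for all $g\in K$, then $\chi$ lies in $B_q(G)$.
\item If $\chi$ is real and has odd degree, then $\chi$ lies in $B_2(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $Q$ acts by conjugation on the $q$-regular elements, with fixed point set $K$. This gives (a). Since central characters take values in $\bR$, we have $\sigma_q(\chi)\in\chi(1)\bR$. Characters in different $q$-blocks are orthogonal on the $q$-regular elements \cite[Chapter 3]{Na}, so $\sigma_q(\chi)=0$ unless $\chi$ lies in $B_q(G)$. This gives (b). Part (c) follows, as $q\nmid|K|$. In (d), pairing each nontrivial element of odd order with its inverse gives $\sigma_2(\chi)\equiv\chi(1)\pmod2$, and (b) applies.
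\end{proof}

\begin{lem}\label{key}
Let $\Theta=\sum_{\chi\in\Irr(G)}a_\chi\chi$, where $a_\chi\in\bR$ and $a_{1_G}=1$. Suppose that $\Theta$ is supported on $p$-elements whose class sizes are divisible by $q$. Then $a_\chi\ne0$ for some nontrivial
$\chi\in\Irr(B_p(G))\cap\Irr_{q'}(B_q(G))$.
\end{lem}

\begin{proof}
Let $\Theta_0=\sum_{\chi\in\Irr(B_p(G))}a_\chi\chi$, so that
\[
\Theta_0(g)=\frac1{|G|}\sum_{x\in G}\Theta(x)\sum_{\chi\in\Irr(B_p(G))}\overline{\chi(x)}\chi(g).
\]
Let $Q$ and $K$ be as in Lemma \ref{sigma}. If $g\in K$, then the $p$-part of $g$ centralizes $Q$, so it is not conjugate to any element in the support of $\Theta$. By block orthogonality, $\Theta_0$ vanishes on $K$. Hence
\[
\sum_{\chi\in\Irr(B_p(G))}a_\chi\sigma_q(\chi)=\sigma_q(\Theta_0)\equiv0\pmod q .
\]
The term for $1_G$ is congruent to $|K|$, which is prime to $q$. So some other term is nonzero modulo $q$, and Lemma \ref{sigma}(b) applies to its character.
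\end{proof}

The basic example is $\Theta_x=\sum_{\chi\in\Irr(G)}\overline{\chi(x)}\chi$, which is supported on the class of $x$.

\begin{proof}[Proof of Corollary C]
By Lemma \ref{key} applied to $\Theta_x$, every $p$-element $x$ has class size prime to $q$. Likewise, every $q$-element has class size prime to $p$. By \cite[Theorem A]{B+}, these two conditions together are equivalent to the existence of a nilpotent Hall $\{p,q\}$-subgroup.
\end{proof}

From now on, $A$, $S$, $p$ and $P$ are as in Theorem \ref{almostsimple}. As $p$ is odd, a theorem of Gross \cite[Theorem A]{Gr} says that $\cent{\Aut(S)}P/\zent P$ is a $p'$-group. Hence so is $A/S$, and by Theorem \ref{AD},
\begin{equation}\label{res}
\text{restriction is a bijection }\Irr(B_p(A))\longrightarrow\Irr(B_p(S)).
\end{equation}

\begin{lem}\label{test}
Write $\{r,s\}=\{2,p\}$, in either order. Suppose that $\Theta$ is an $\bR$-linear combination of $\Irr(S)$ such that $[\Theta,1_S]=1$ and
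\begin{enumerate}[\rm(i)]
\item $\Theta$ is supported on $r$-elements whose class sizes in $S$ are divisible by $s$;
\item every irreducible constituent of $\Theta$ in $B_r(S)$ has $r'$-degree.
\end{enumerate}
Then Theorem \ref{almostsimple} holds for $A$.
\end{lem}

\begin{proof}
Since $|x^S|$ divides $|x^A|$ for $x\in S$, Lemma \ref{key} applies to the induced function $\Theta^A$. It gives a nontrivial $\chi\in\Irr(B_r(A))\cap\Irr_{s'}(B_s(A))$ with $[\Theta,\chi_S]\ne0$. By \eqref{res}, $\chi_S$ is irreducible. It lies in $B_r(S)$, so $r\nmid\chi(1)$ by (ii).
\end{proof}

We now go through the simple groups.

\begin{prop}\label{sporadic}
Theorem \ref{almostsimple} holds if $S$ is a sporadic group, the Tits group, or a Ree group ${}^2G_2(3^{2k+1})$ with $k\ge1$.
\end{prop}

\begin{proof}
In these groups the centralizer of a Sylow $2$-subgroup is a $2$-group: see the centralizer orders in \cite{Atlas}, and \cite{Wa} for the Ree groups. So any $1\ne x\in P$ has even class size. If $|P|\le p^2$ or $P$ is cyclic, then all characters in $B_p(S)$ have height zero \cite{BF,Da66}, and Lemma \ref{test} applies to $\Theta_x$ with $r=p$. This covers the Ree groups for $p>3$, where $P$ is cyclic \cite{Wa}. For $p=3$ they are included in Proposition \ref{defining} below.

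Table \ref{tab} lists the remaining pairs $(S,p)$, those with $p^3$ dividing $|S|$, together with the degree of some $\theta\in\Irr(S)$ taken from \cite{Atlas}. Each degree is prime to $2p$. (That such degrees exist is also a case of \cite[Theorem A]{GSV}.) The centralizer orders show that the identity is the only $p$-regular element with class size prime to $p$, with one exception: the class $2A$ of $J_4$ for $p=3$. On that class $\theta$ takes the value $2071\equiv\theta(1)\pmod3$. Thus $\theta$ lies in $B_p(S)$ in every case, by Lemma \ref{sigma}(c), and it extends to some $\chi\in\Irr(B_p(A))$ by \eqref{res}. Since $|A:S|\le2$, the centralizer of a Sylow $2$-subgroup of $A$ is again a $2$-group. So $\chi$ lies in $B_2(A)$, by Lemma \ref{sigma}(c).
\end{proof}

\begin{table}[ht]\small
\caption{Degrees prime to $2p$ when $p^3$ divides $|S|$}\label{tab}
\begin{tabular}{|llr|llr|llr|}
\hline
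$S$&$p$&$\theta(1)$&$S$&$p$&$\theta(1)$&$S$&$p$&$\theta(1)$\\
\hline
$M_{12}$&3&11&$He$&3&20825&$Fi_{24}'$&3, 7&8671\\
$M_{24}$&3&23&$He$&7&51&$HN$&3, 5&133\\
$J_2$&3&175&$Ru$&3&65975&$Ly$&3&4226695\\
$J_3$&3&85&$Ru$&5&783&$Ly$&5&56022921\\
$J_4$&3, 11&889111&$O'N$&3, 7&32395&$Th$&3, 5&4123\\
$HS$&5&77&$Co_1$&3, 5&299&$B$&3&356054375\\
$McL$&3&9625&$Co_2$, $Co_3$&3, 5&23&$B$&5&4371\\
$McL$&5&231&$Fi_{22}$&3&1001&$M$&3, 5, 7, 13&196883\\
$Suz$&3&143&$Fi_{23}$&3&5083&${}^2F_4(2)'$&3&325\\
\hline
\end{tabular}
\end{table}

\subsection{Groups of Lie type}

Here $S=G/\zent G$ with $G=\bG^F$, where $\bG$ is a simple, simply connected algebraic group in characteristic $\ell$ and $F$ is a Steinberg endomorphism. Apart from the Tits group, every simple group of Lie type is isomorphic to one of this form. Exceptional Schur multipliers need no separate treatment.

\begin{prop}\label{defining}
Theorem \ref{almostsimple} holds if $\ell\in\{2,p\}$.
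\end{prop}

\begin{proof}
Let $\Gamma$ be a Gelfand--Graev character of $G$, and let $\Xi$ be its Alvis--Curtis dual. We use three standard properties of this generalized character (see \cite[Chapter 14]{DM}, and \cite[Chapter 8]{Ca}, which includes the Suzuki and Ree groups). It vanishes outside the regular unipotent elements. It satisfies $[\Xi,1_G]=[\Gamma,\St]=1$, where $\St$ is the Steinberg character. Its irreducible constituents are semisimple characters, and so have $\ell'$-degree. The statement on degrees is \cite[Theorem 8.4.8]{Ca} for groups with connected center. It passes to $G$ by Clifford's theorem, because duality commutes with restriction along a regular embedding.

Let $\Theta$ be the part of $\Xi$ formed by the constituents that are trivial on $Z=\zent G$, viewed as a generalized character of $S$. Then $\Theta(gZ)=|Z|^{-1}\sum_{z\in Z}\Xi(gz)$, so $\Theta$ is supported on the elements $uZ$ with $u$ regular unipotent. A semisimple element commuting with such a $u$ is central \cite[Section 5.1]{Ca}. As $Z$ is an $\ell'$-group, $\cent S{uZ}=\cent Gu/Z$ is an $\ell$-group. Hence Lemma \ref{test} applies with $r=\ell$.
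\end{proof}

By Propositions \ref{sporadic} and \ref{defining}, we may now assume that $\ell\notin\{2,p\}$ and that $F$ is a Frobenius endomorphism defining $\bG$ over $\mathbb F_{\ell^f}$. Let $d$ be the order of $\ell^f$ modulo $p$, and let $\Phi_m$ be the $m$th cyclotomic polynomial. Recall that $p$ divides $\Phi_m(\ell^f)$ exactly when $m=dp^i$ for some $i\ge0$. Since $p$ divides $|G|$, the order polynomial of $(\bG,F)$ is divisible by $\Phi_d$.

For $m\ge1$, let $\bL_m$ be the centralizer of a Sylow $\Phi_m$-torus of $\bG$ (see \cite{BM}). Let $\Psi_m=R_{\bL_m}^{\bG}(1)$ be the Lusztig induction of the trivial character, and let $\cE_m$ be the set of its irreducible constituents. These are unipotent characters, so they are trivial on $\zent G$. We use the following general facts.

\begin{enumerate}[\rm(L1)]
\item The function $\Psi_m$ is rational-valued, $[\Psi_m,1_G]=1$, and $\Psi_m(1)=\pm|G:\bL_m^F|_{\ell'}$. If $\bL_m$ is a torus, then $\St\in\cE_m$. See \cite[Chapters 11 and 12]{DM}.

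\item The set $\cE_d$ lies in a single $p$-block \cite[Theorem A(a)]{KM}, and hence in $B_p(G)$.

\item The degree of a unipotent character $\theta$ is the value at $\ell^f$ of its degree polynomial. This polynomial divides the order polynomial, and it is $c^{-1}X^a$ times a product of cyclotomic polynomials, for some positive integer $c$ \cite[Chapter 13]{Ca}. If $\theta\in\cE_m$, then it is not divisible by $\Phi_m$. See \cite[Section 5]{BMM} or \cite[Theorem 4.2]{Ma}.

\item In the classical types, $\cE_m$ consists of the unipotent characters whose partition or symbol has the same core as that of $1_G$ \cite[Theorem 3.2 and its proof]{BMM}. In type $A$, ``core'' means $m$-core. In type ${}^2\!A$ it means $e$-core, where $e$ is the order of $-\zeta$ for a primitive $m$th root of unity $\zeta$. In types $B$, $C$, $D$ and ${}^2\!D$ it means $m$-core if $m$ is odd, and $(m/2)$-cocore if $m$ is even.

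\item The group $\bL_m$ is a torus if $m\le2$. In the exceptional types, including ${}^3\!D_4$, it is a torus whenever $\Phi_m$ divides the order polynomial, except for
\[
E_6:\ m=5;\quad {}^2\!E_6:\ m=10;\quad E_7:\ m=4,5,8,10,12;\quad E_8:\ m=7,9,14,18.
\]
This is Springer's determination of the regular numbers \cite{Sp}.
\end{enumerate}

\begin{prop}\label{nondefining}
In this situation, $B_p(S)$ contains a nontrivial real irreducible character $\theta$ of degree prime to $2p$, and Theorem \ref{almostsimple} holds.
\end{prop}

\begin{proof}
By Lemma \ref{blocks}(a), it suffices for the first assertion to find a unipotent character of this kind in $B_p(G)$. If $\bL_d$ is a torus, then $\St$ will do, by (L1) and (L2). So by (L5) we may assume that $d\ge3$ and that $G$ is not of type ${}^3\!D_4$. Let $k$ be maximal such that $\Phi_{dp^k}$ divides the order polynomial, and put $m=dp^k$.

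\medskip
\textit{Step 1. We have $\cE_m\subseteq\Irr_{p'}(B_p(G))$.}
\smallskip

We claim that $\cE_m\subseteq\cE_{dp^i}$ for $0\le i\le k$. In types $E_6$, ${}^2\!E_6$, $E_7$ and $E_8$, the cyclotomic factors of the order polynomial have index at most $12$, $18$, $18$ and $30$, respectively. By (L5), $dp\ge d(d+1)$ exceeds this bound, so $k=0$ and there is nothing to prove. In the classical types, removing a $pe$-hook does not change the $e$-core. Since $p$ is odd, removing a $pe$-cohook does not change the $e$-cocore. Hence (L4) gives $\cE_{pj}\subseteq\cE_j$ for all $j$, and the claim follows.

By the claim and (L3), no $\Phi_{dp^i}$ with $i\ge0$ divides the degree polynomial of a member of $\cE_m$. So these characters have $p'$-degree. They lie in $B_p(G)$ by (L2).

\medskip
\textit{Step 2. The integer $\Psi_m(1)$ is even.}
\smallskip

The centralizer of a Sylow $\Phi_1$-torus of $\bG$ is a maximally split maximal torus. Its order polynomial involves only $\Phi_1$ and $\Phi_2$, since $F$ permutes the simple roots with order at most $2$. As $m\ge3$, it contains no nontrivial $\Phi_m$-torus. Therefore $\bL_m$ contains no Sylow $\Phi_1$-torus of $\bG$, and $\Phi_1$ divides the quotient of the order polynomials of $\bG$ and $\bL_m$. By (L1), the even number $\ell^f-1$ divides $\Psi_m(1)$.

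\medskip
Now $\Psi_m-1_G$ is real-valued, has odd degree, and does not involve $1_G$. Its non-real constituents come in conjugate pairs with equal multiplicities. So it has a real constituent $\theta$ of odd degree, and by Step 1 this proves the first assertion.

By \eqref{res}, $\theta$ has a unique extension $\chi$ in $B_p(A)$. Since $\overline\chi$ is also such an extension, $\chi$ is real. (Uniqueness is used in the same way in \cite[Lemma 3.9]{NRS}.) By Lemma \ref{sigma}(d), $\chi$ lies in $B_2(A)$.
\end{proof}

\subsection{Alternating groups}

The vanishing property used in this last case is due to Malle, Navarro and Olsson \cite{MNO}. We include its short proof.

\begin{prop}\label{alternating}
Theorem \ref{almostsimple} holds if $S=\alt_n$ with $n\ge5$.
\end{prop}

\begin{proof}
Write $n=\sum_ia_ip^i$ with $0\le a_i<p$, and let $x\in\alt_n$ have $a_i$ cycles of length $p^i$ for each $i$. Then $x$ is a nontrivial $p$-element. We check the conditions of Lemma \ref{test} for $\Theta_x$, with $r=p$.

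Suppose that $x$ centralizes $T\in\Syl_2(\alt_n)$, and let $T\le T^*\in\Syl_2(\sym_n)$. Since $T^*$ contains two disjoint transpositions, each of its point stabilizers contains an odd permutation. So $T$ has the same orbits as $T^*$, and their lengths are distinct powers of $2$. Then $x$ preserves each orbit, and all its cycles on a given orbit have the same length. This forces $x=1$, a contradiction. Thus (i) holds.

Let $\theta\in\Irr(\alt_n)$ with $\theta(x)\ne0$, and let $\chi^\lambda\in\Irr(\sym_n)$ lie over $\theta$. Either $\chi^\lambda(x)\in\{\theta(x),2\theta(x)\}$, or $\lambda$ is self-conjugate and the cycle lengths of $x$ are its diagonal hook lengths, in which case $\chi^\lambda(x)=\pm1$ \cite[Section 2.5]{JK}. So $\chi^\lambda(x)\ne0$. Fix $i\ge1$, and apply the Murnaghan--Nakayama rule to the cycles of $x$ of length at least $p^i$. It shows that we can successively remove from $\lambda$ hooks of lengths divisible by $p^i$, of total size $p^i\lfloor n/p^i\rfloor$. Hence $\lambda$ has $p^i$-weight $\lfloor n/p^i\rfloor$, and this weight is the number of hook lengths of $\lambda$ divisible by $p^i$ \cite[Section 2.7]{JK}. The product of the hook lengths therefore has the same $p$-part as $n!$. By the hook formula $p\nmid\chi^\lambda(1)$, and (ii) holds.
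\end{proof}

By the Classification, Propositions \ref{sporadic}--\ref{alternating} prove Theorem \ref{almostsimple}, and with it Theorem B.

\end{document}
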